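\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\widehat{d}}

\begin{document}

\title{A short proof of the log majorisations\\ for symplectic eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhatia and Jain proved that the symplectic eigenvalues of the weighted Riemannian mean of positive definite matrices $A_1,\ldots,A_m$ are log majorised by the weighted geometric means of the symplectic eigenvalues of the $A_j$. Their inequalities for the powers $A^t$ and for geodesics are special cases. We prove this theorem by applying the three lines theorem to a single determinant. The only property of the mean that enters is the vanishing of the first derivative at a minimum. Tensor powers, approximation of the mean, and its monotonicity are not needed; monotonicity comes out as a corollary.
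\end{abstract}

\section{Introduction}

Write $\mathbb{P}(N)$ for the set of real positive definite matrices of order $N$, and put $J=\left[\begin{smallmatrix}O&I\\-I&O\end{smallmatrix}\right]$, with blocks of order $n$. Williamson's theorem \cite{w} provides, for each $A\in\mathbb{P}(2n)$, a real matrix $M$ and a positive diagonal matrix $D$ of order $n$ such that
\begin{equation}\label{will}
M^TJM=J,\qquad M^TAM=D\oplus D.
\end{equation}
The diagonal entries of $D$ are the \emph{symplectic eigenvalues} of $A$. The diagonal of $D\oplus D$, sorted in decreasing order, is the $2n$-vector $\dd(A)$.

Products and powers of vectors are taken coordinatewise. For positive $N$-vectors $x,y$ with decreasing coordinates, the \emph{log majorisation} $x\prec_{\log}y$ means that $x_1\cdots x_k\le y_1\cdots y_k$ for $1\le k\le N$, with equality for $k=N$.

Our purpose is to give a simpler proof of the following three results of Bhatia and Jain \cite[Theorems 1, 3 and 4]{bj}. The first concerns powers.

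\begin{theorem}\label{power}
For $A\in\mathbb{P}(2n)$ we have
\[
\dd(A^t)\prec_{\log}\dd(A)^t\quad(0\le t\le1),\qquad
\dd(A)^t\prec_{\log}\dd(A^t)\quad(t\ge1).
\]
\end{theorem}

The Riemannian distance on $\mathbb{P}(N)$ is given in terms of eigenvalues by $\delta^2(A,B)=\sum_i\log^2\lambda_i(A^{-1}B)$. Its geodesics are the curves
\[
A\#_tB=A^{1/2}\bigl(A^{-1/2}BA^{-1/2}\bigr)^tA^{1/2}.
\]

\begin{theorem}\label{geod}
For $A,B\in\mathbb{P}(2n)$ and $0\le t\le1$ we have
\[
\dd(A\#_tB)\prec_{\log}\dd(A)^{1-t}\,\dd(B)^t.
\]
\end{theorem}

Let $w_1,\ldots,w_m$ be positive weights with sum $1$. The \emph{Riemannian mean} $G(w,A_1,\ldots,A_m)$ is the positive definite matrix $X$ that minimises $\sum_jw_j\,\delta^2(A_j,X)$. The main theorem, which contains the other two, is this.

\begin{theorem}\label{mean}
For $A_1,\ldots,A_m\in\mathbb{P}(2n)$ we have
\begin{equation}\label{main}
\dd\bigl(G(w,A_1,\ldots,A_m)\bigr)\prec_{\log}\prod_{j=1}^m\dd(A_j)^{w_j}.
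\end{equation}
\end{theorem}

The proof in \cite{bj} goes from squares to midpoints by norm inequalities, symplectic congruence and antisymmetric tensor powers. It then passes to dyadic $t$, and by continuity to all $t$. To reach Theorem~\ref{mean} it quotes the theorem that the mean is the limit of a sequence of two-variable means \cite{ho,lp2}.

Hiai and Lim \cite[Section 4]{hl} found a shorter argument, the simplest that we know of. They bound the largest symplectic eigenvalue using the monotonicity, congruence invariance, homogeneity and self-duality of the mean. They then use the compatibility of the mean with antisymmetric tensor powers. Here the difficulty lies in the quoted monotonicity. This was an open problem until the work of Lawson and Lim \cite{ll}, and has further proofs by probability \cite{bk} and by power means \cite{lp1}.

We replace all of this with one inequality. Let $s(T)=(s_1(T),\ldots,s_N(T))$ be the decreasingly ordered singular values of a complex matrix $T$, and set
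\[
p_k(T)=s_1(T)\cdots s_k(T).
\]

\begin{theorem}\label{key}
Let $K$ be an invertible normal matrix of order $N$, and let $1\le k\le N$. Let the columns of the $N\times k$ matrix $V$ be orthonormal eigenvectors of $K$ belonging to $k$ eigenvalues of largest modulus. Then for every Hermitian $H$,
\begin{equation}\label{tangent}
\log p_k(e^HKe^H)\ \ge\ \log p_k(K)+2\tr V^*HV.
\end{equation}
For $k=N$ the two sides are equal.
\end{theorem}

The last term in \eqref{tangent} is linear in $H$. At the Riemannian mean these linear terms cancel on averaging, and \eqref{main} is what remains.

The ideas behind this have a history. Complex interpolation, followed by a limit at the edge of the strip, was used for trace inequalities and log majorisations by Sutter, Berta and Tomamichel \cite{sbt} and by Hiai, K\"onig and Tomamichel \cite{hkt}. Inequality \eqref{tangent} describes a supporting line of $t\mapsto\log p_k(e^{tH}Ke^{tH})$. The convexity of functions of this kind is known: see Bourin and Lee \cite{bl}, and Kawan, Hafstein and Giesl \cite{khg}, who also compute subgradients. Averaging supporting lines is the classical proof of Jensen's inequality, whose version for barycentres in nonpositive curvature is in \cite{st}. None of these results is assumed below. Our contribution is to obtain the supporting line directly from one determinant, and to use it at the mean.

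Section 2 proves Theorem~\ref{key}, and Section 3 deduces Theorems~\ref{power}--\ref{mean}. Section 4 records some by-products. We close this section with two standard facts and their verifications.

First, for any real square matrix $R$,
\begin{equation}\label{sing}
A=RR^T\in\mathbb{P}(2n)\quad\Longrightarrow\quad\dd(A)=s(R^TJR).
\end{equation}
Indeed, put $E=(D\oplus D)^{1/2}$, which commutes with $J$. By \eqref{will} the matrix $Q=R^TME^{-1}$ is orthogonal, and $M^{-1}J(M^{-1})^T=J$. Substituting $R^T=QEM^{-1}$ gives $R^TJR=Q(D\oplus D)JQ^T$, and $JQ^T$ is orthogonal.

Second, the mean $G=G(w,A_1,\ldots,A_m)$ satisfies the \emph{Karcher equation} \cite{k}
\begin{equation}\label{karcher}
\sum_{j=1}^m w_j\log\bigl(G^{-1/2}A_jG^{-1/2}\bigr)=0.
\end{equation}
To see this, put $C_j=G^{-1/2}A_jG^{-1/2}$ and $X=G^{1/2}e^{tY}G^{1/2}$ with $Y$ real symmetric. Then $\delta^2(A_j,X)=\tr\log^2(e^{-tY/2}C_je^{-tY/2})$. By the rule $(\tr g(C))'=\tr g'(C)C'$, its derivative at $t=0$ is $-2\tr Y\log C_j$. As $G$ is a minimiser, the weighted sum of these derivatives is zero for every $Y$.

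\section{Proof of Theorem \ref{key}}

We use Hadamard's \emph{three lines theorem} \cite[Theorem 12.8]{r} in the following form. If an entire function $f$ is bounded on the strip $0\le\operatorname{Re}z\le1$, with $|f|\le a$ on the left edge and $|f|\le b$ on the right edge, then $|f(t)|\le a^{1-t}b^t$ for $0<t<1$.

Take
\[
f(z)=\det\bigl(V^*e^{zH}Ke^{zH}V\bigr).
\]
Since $\|V\|=1$, we have $s_i(V^*TV)\le s_i(T)$ for every $T$, and so $|\det V^*TV|\le p_k(T)$. For real $x,y$ the matrix $e^{iyH}$ is unitary, and therefore
\[
|f(x+iy)|\le p_k\bigl(e^{iyH}\,e^{xH}Ke^{xH}\,e^{iyH}\bigr)=p_k\bigl(e^{xH}Ke^{xH}\bigr).
\]
Thus $f$ is bounded on the strip, and the three lines theorem gives
\begin{equation}\label{lines}
|f(t)|\le p_k(K)^{1-t}\,p_k(e^HKe^H)^t,\qquad 0<t<1.
\end{equation}

Now expand $f$ at $0$. Let $\Lambda$ be the diagonal matrix of the $k$ chosen eigenvalues. Because $K$ is normal, $KV=V\Lambda$, $V^*K=\Lambda V^*$ and $|\det\Lambda|=p_k(K)$. With $Z=V^*HV$ we get
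\[
f(t)=\det\bigl(\Lambda+t(Z\Lambda+\Lambda Z)+O(t^2)\bigr)
=(\det\Lambda)\bigl(1+2t\tr Z+O(t^2)\bigr).
\]
The number $\tr Z$ is real. So, taking logarithms in \eqref{lines}, we have for small $t>0$
\[
2t\tr Z+O(t^2)\le t\bigl(\log p_k(e^HKe^H)-\log p_k(K)\bigr).
\]
Divide by $t$ and let $t\downarrow0$ to obtain \eqref{tangent}. When $k=N$, both sides of \eqref{tangent} are $\log|\det K|+2\tr H$. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{power}, \ref{geod} and \ref{mean}}

We start with Theorem~\ref{mean}. Let $G$ be the mean, and put $R=G^{1/2}$ and $H_j=\frac12\log(G^{-1/2}A_jG^{-1/2})$. By \eqref{karcher},
\begin{equation}\label{data}
G=RR^T,\qquad A_j=Re^{2H_j}R^T,\qquad \sum_{j=1}^m w_jH_j=0.
\end{equation}
The matrix $K=R^TJR$ is invertible, real and skew-symmetric, hence normal. Applying \eqref{sing} to the factors $R$ and $Re^{H_j}$, we find
\[
\dd(G)=s(K),\qquad \dd(A_j)=s(e^{H_j}Ke^{H_j}).
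\]
Fix $k$ and choose $V$ as in Theorem~\ref{key}. The same $V$ serves for every $j$, so
\[
\sum_{j=1}^m w_j\log p_k(e^{H_j}Ke^{H_j})
\ \ge\ \log p_k(K)+2\tr V^*\Bigl(\sum_{j=1}^m w_jH_j\Bigr)V
=\log p_k(K),
\]
with equality for $k=2n$. The vector $\prod_j\dd(A_j)^{w_j}$ has decreasing coordinates, so these relations are exactly \eqref{main}. This proves Theorem~\ref{mean}.

The argument used only \eqref{data}, with $R$ real and invertible, the $H_j$ real symmetric, and the weights nonnegative with sum $1$. For Theorem~\ref{geod}, put $C=A^{-1/2}BA^{-1/2}$ and
\[
R=A^{1/2}C^{t/2},\qquad H_1=-\tfrac t2\log C,\qquad H_2=\tfrac{1-t}2\log C.
\]
Then \eqref{data} holds with $G=A\#_tB$, $(A_1,A_2)=(A,B)$ and $w=(1-t,t)$, and Theorem~\ref{geod} follows.

Finally, $\dd(I)=(1,\ldots,1)$, so Theorem~\ref{geod} for the pair $(I,A)$ is the first half of Theorem~\ref{power}. For $t\ge1$, that half applied to the matrix $A^t$ and the exponent $1/t$ reads $\dd(A)\prec_{\log}\dd(A^t)^{1/t}$. Raising both sides to the power $t$ gives the second half. \hfill$\blacksquare$

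\section{Some remarks}

The monotonicity theorem of \cite{ll}, which is an input to the proof in \cite{hl}, now follows in a few lines for real matrices.

\begin{corollary}\label{mono}
If $A_j,B_j\in\mathbb{P}(n)$ and $A_j\le B_j$ for all $j$, then
\[
G(w,A_1,\ldots,A_m)\le G(w,B_1,\ldots,B_m).
\]
\end{corollary}

\begin{proof}
By \eqref{sing}, $\dd_1(A\oplus B^{-1})=\|A^{1/2}B^{-1/2}\|$, and this is at most $1$ exactly when $A\le B$. Call the two means $X$ and $Y$. Then $X\oplus Y^{-1}$ solves \eqref{karcher} for the matrices $A_j\oplus B_j^{-1}$. The argument of Section 3 applies to any solution of \eqref{karcher}, and yields
\[
\dd_1(X\oplus Y^{-1})\le\prod_j\dd_1(A_j\oplus B_j^{-1})^{w_j}\le1.\qedhere
\]
\end{proof}

Hiai and Lim \cite{hl} extended \eqref{main} by approximation to probability measures $\mu$ on $\mathbb{P}(2n)$ for which $\delta(I,\cdot)$ is integrable. Our proof covers this case as it stands. The barycentre $G$ of $\mu$ satisfies $\int H_A\,d\mu(A)=0$, where $H_A=\frac12\log(G^{-1/2}AG^{-1/2})$; see \cite[Section 3]{hl}. The functions $\log\dd_i$ are integrable, since
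\[
|\log\dd_i(A)-\log\dd_i(G)|\le2\|H_A\|\le\delta(G,A).
\]
Integrating \eqref{tangent} instead of summing it gives
\[
\dd(G)\prec_{\log}\exp\int\log\dd(A)\,d\mu(A).
\]

If only Theorem~\ref{power} is wanted, even the expansion at $0$ can be dropped. Fix $0<t<1$, choose $V$ for the normal matrix $A^{t/2}JA^{t/2}$, and let $f(z)=\det(V^*A^{z/2}JA^{z/2}V)$. As in Section 2, the three lines theorem gives
\[
p_k(A^{t/2}JA^{t/2})=|f(t)|\le p_k(J)^{1-t}\,p_k(A^{1/2}JA^{1/2})^t.
\]
Here $p_k(J)=1$, and for $k=2n$ both sides are $(\det A)^t$. This is the familiar interpolation proof of Araki's log majorisation \cite{a}, specialised to the pair $A$, $J^TAJ$.

\end{document}
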